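# Hypergeometric SLE: A Short Proof of the Conformal Markov Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wu proved that two disjoint simple random curves in a topological rectangle, with conformal Markov property and left-right symmetry, are described by $\mathrm{hSLE}_\kappa(\nu)$ for some $\kappa\in(0,4]$ and $\nu<\kappa-6$. We give a short proof. The drift of one curve is an expectation over the other curve. By symmetry, this is a closed equation for one function of one variable. It reduces to the hypergeometric equation, and a lower bound on the drift selects the solution. Apart from the three-point characterization of Miller and Sheffield, which is also the first step of the original proof, we use only Itô calculus and basic Loewner theory. We need no commutation theorem, resampling Markov chain or Gaussian free field.

## 1 Introduction

A critical lattice model whose boundary condition changes at two points has an interface joining them. Schramm [Sch00] observed that conformal invariance and the domain Markov property leave only $\mathrm{SLE}_\kappa$ as its scaling limit. When the boundary condition changes at four points, there are two interfaces, and the cross-ratio of the points evolves as they grow. The driving function may now have a drift depending on the cross-ratio. Wu [Wu20] showed that, under a left-right symmetry, only two parameters survive. This article gives a direct proof of that theorem.

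### 1.1 Hypergeometric SLE

A *quad* $q=(\Omega;x^R,y^R,y^L,x^L)$ is a simply connected domain with four boundary points in counterclockwise order. For $\kappa\in(0,4]$ and $\nu\in\mathbb R$, set

$$a=\frac{\nu+2}{\kappa},\quad b=\frac{(\nu+2)(\nu+6-\kappa)}{4\kappa},\quad \mathsf A=2a,\quad \mathsf B=1-\frac4\kappa,\quad \mathsf C=\frac{2\nu+8}{\kappa},$$

$$F(\xi)=\begin{cases}{}_2F_1(\mathsf A,\mathsf B,\mathsf C;\xi),&\nu>-4,\\[2pt] (1-\xi)^{8/\kappa-1}\,{}_2F_1\!\left(\mathsf C-\mathsf B,\tfrac4\kappa,\tfrac8\kappa;1-\xi\right),&\nu\le-4.\end{cases}\tag{1.1}$$

Following [Wu20, Section 3], $\mathrm{hSLE}_\kappa(\nu)$ in $\mathbb H$ from $x^R=0$ to $x^L=\infty$ with marked points $(y^R,y^L)$ is the chordal Loewner chain driven by

$$dW_t=\sqrt\kappa\,dB_t+\kappa\,\partial_w\log\big(\xi^aF(\xi)\big)\Big|_{w=W_t}dt,\qquad \xi=\frac{g_t(y^R)-w}{g_t(y^L)-w}.\tag{1.2}$$

We only need it until $y^R$ is swallowed. In other quads it is defined by conformal mapping.

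### 1.2 Conformal Markov Characterization

For each quad $q$, let $\mathbb P_q$ be a law on pairs $(\eta^L;\eta^R)$ of disjoint simple curves, with $\eta^L$ from $x^L$ to $y^L$ and $\eta^R$ from $x^R$ to $y^R$. The curves may touch the boundary. Let $T^L$ and $T^R$ be their hitting times of the closed arc $[y^Ry^L]$. Put $w^L=\eta^L(T^L)$, and let $\Omega^L$ be the component of $\Omega\setminus\eta^L[0,T^L]$ adjacent to $(x^Ry^R)$.

**Definition 1.1.** The family $(\mathbb P_q)$ has the *conformal Markov property* (CMP) if the following hold.

- A conformal map from $q$ onto $\tilde q$ sends $\mathbb P_q$ to $\mathbb P_{\tilde q}$.
- Stop $\eta^L$ and $\eta^R$ at their own stopping times $\tau^L$ and $\tau^R$. Given the two initial segments, the remaining pair has law $\mathbb P_{q'}$, where $q'$ is the slit domain marked by $\eta^R(\tau^R),y^R,y^L,\eta^L(\tau^L)$.

Measurable dependence on $q$ is understood. At time $T^L$, the quad seen by $\eta^R$ degenerates to the triangle $(\Omega^L;x^R,y^R,w^L)$, and we use the convention of [Wu20, Section 4.5]. That is, the family also contains laws indexed by triangles, these have the three-point CMP recalled in Section 2.2, and the law of this triangle is the conditional law of $\eta^R$ given $\eta^L[0,T^L]$.

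**Definition 1.2.** The family is *symmetric* if $\mathbb P_q$ is preserved, after swapping the labels of the curves, by the anti-conformal self-map of $\Omega$ that exchanges $x^L$ with $x^R$ and $y^L$ with $y^R$.

*Condition C1* (see [KS17]) concerns topological rectangles in $\Omega$ that have two opposite sides on $\partial\Omega$ and do not separate the endpoints of a curve. It asks that the probability that the curve crosses between the other two sides tend to zero, uniformly, as their extremal distance tends to infinity. Applied to half-annuli, it shows that a given boundary point, other than an endpoint, is almost surely not visited. By Fubini's theorem, the curves then meet a smooth boundary in a Lebesgue-null set. This is our only use of C1.

**Theorem 1.3** ([Wu20, Theorem 1.4]). *Let $(\mathbb P_q)$ be a symmetric family with CMP and Condition C1, whose curves are not deterministic. Then there are $\kappa\in(0,4]$ and $\nu<\kappa-6$ with the following property. Under every $\mathbb P_q$, the curve $\eta^R$ stopped at $T^R$ has the law of $\mathrm{hSLE}_\kappa(\nu)$ from $x^R$ to $x^L$ with marked points $(y^R,y^L)$, conditioned to hit $[y^Ry^L]$ and stopped when it does.*

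Deterministic families correspond to $\kappa=0$ and are tacitly excluded in [Wu20]. The existence of a family for each $(\kappa,\nu)$ is also shown there. It is not part of this statement, and we neither use nor reprove it.

The idea of the proof is as follows. Given $\eta^L$, the drift of $\eta^R$ is an explicit functional $\beta$ of $\eta^L$, which is bounded from below. The unconditional drift is therefore $u=\mathbb E[\beta]$, a function of the cross-ratio. By symmetry, $\eta^L$ is itself governed by $u$. So $u$ satisfies a Feynman–Kac equation in which it is also the drift, and this equation can be solved.

**Outline and relation to previous works.** Section 2 collects preliminaries in the strip, and Section 3 proves Theorem 1.3. The appendix lists the facts we need about ${}_2F_1$.

Hypergeometric variants of SLE go back to Zhan [Zha10] and Qian [Qia18]. The proof in [Wu20] has three steps.

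1. The conditional laws are identified by [MS16, Theorem 1.4].
2. A pair with these conditional laws is built from Dubédat's commutation relation [Dub07] and continuity results for hSLE.
3. This pair is shown to be unique by adapting the resampling argument of [MS16, Theorem 4.1], which uses flow lines of the Gaussian free field.

Other proofs of resampling uniqueness, in related settings, appear in [MSW20, BPW21, Yu22, Zha23]. To identify a marginal law from uniqueness, one must still construct a pair. We keep the first step and replace the other two by a computation with a one-dimensional diffusion.

Our equation (3.4) is the strip form of Dubédat's commutation condition. In the classifications of commuting SLEs in [KWW24, HW26], a stochastic differential equation with $C^2$ drift is an axiom. Here the equation and the regularity of its drift are both derived. The averaging in Lemma 3.5 is the innovation argument of filtering theory [LS01, Chapter 7]. The strip coordinates and Lemma 2.1 are standard [LSW03, BBH05, SW05].

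## 2 Preliminaries

### 2.1 Loewner Chain in the Strip

Let $\mathbb S=\{0<\operatorname{Im}z<\pi\}$, and put

$$c(z)=\coth(z/2),\qquad \lambda=3-\kappa/2.$$

We have $c'=(1-c^2)/2$ and $c''=-cc'$. On $(0,\infty)$, therefore, $c>1$, $c'<0$ and $c''>0$.

Let $\gamma$ be a simple curve that starts on $\mathbb R$ and then stays in $\mathbb S$. It can be parameterized so that conformal maps $g_t:\mathbb S\setminus\gamma[0,t]\to\mathbb S$ fixing $\pm\infty$ solve

$$\partial_tg_t(z)=c(g_t(z)-W_t),\qquad g_0(z)=z,$$

with $W$ continuous. We call $t$ the *capacity*. A curve, in $\mathbb S$ or in $\mathbb H$, *has drift $v$* if its driving function satisfies $dW_t=\sqrt\kappa\,dB_t+v_t\,dt$. For $\kappa\le4$, the chains below are generated by simple curves that stay inside the domain throughout their lifetime, by [RS05] and Girsanov's theorem.

Every quad is conformally equivalent to

$$q_x=(\mathbb S;0,+\infty,-\infty,-x)$$

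for exactly one $x>0$. The arc $[y^Ry^L]$ is then the top side, including $\pm\infty$. For a curve started at $0$, set $X_t=W_t-g_t(-x)$. The map $g_t-W_t$ sends the slit quad to $q_{X_t}$, and

$$dX_t=dW_t+c(X_t)\,dt.\tag{2.1}$$

**Lemma 2.1.** *Let $\gamma$ start at $0$ and stay in a subdomain $U\subset\mathbb S$ that agrees with $\mathbb S$ near $0$. Let $\varphi$ map $U$ conformally onto $\mathbb S$ or $\mathbb H$, with $\varphi(0)=0$. Let $\tilde g_t,\tilde W_t$ be the Loewner map and driving value of $\varphi(\gamma[0,t])$, and put $\varphi_t=\tilde g_t\circ\varphi\circ g_t^{-1}$. The capacity of $\varphi(\gamma)$ grows at rate $\varphi_t'(W_t)^2$. If $\varphi(\gamma)$ has drift $\tilde v$ in its own parameterization, then $\gamma$ has drift*

$$\tilde v\,\varphi_t'(W_t)+\lambda\,\frac{\varphi_t''(W_t)}{\varphi_t'(W_t)}.$$

*Proof.* Since $c(z)=2/z+O(z)$, the chordal computation of [LSW03, Section 5] applies unchanged. It gives the capacity rate and the identity $(\partial_t\varphi_t)(W_t)=-3\varphi_t''(W_t)$. The process $W_t=\varphi_t^{-1}(\tilde W_t)$ is a semimartingale, and Itô's formula gives

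$$d\tilde W_t=\varphi_t'\,dW_t+\tfrac12\varphi_t''\,d\langle W\rangle_t-3\varphi_t''\,dt,$$

with derivatives taken at $W_t$. The left side has quadratic variation $\kappa(\varphi_t')^2dt$ and finite-variation part $\tilde v(\varphi_t')^2dt$. Solving for $dW_t$ proves the claim. ∎

### 2.2 Conformal Markov Characterization of $\mathrm{SLE}_\kappa(\rho)$

Consider laws on curves from $x$ to $y$, indexed by triangles $(\Omega;x,y,w)$ with $w$ on the clockwise arc from $x$ to $y$. They have the *three-point CMP* if they are conformally invariant and if, at any stopping time, the rest of the curve follows the law of the remaining triangle. Once $w$ is cut off from $y$, it is replaced by the last visited point of that arc.

**Theorem 2.2** ([MS16, Theorem 1.4]). *Suppose that a family has the three-point CMP, and that its curves almost surely meet smooth boundaries in Lebesgue-null sets. Then there are $\kappa\ge0$ and $\rho>-2$ such that each law is $\mathrm{SLE}_\kappa(\rho)$ from $x$ to $y$ with force point $w$.*

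In the triangle $(\mathbb S;0,+\infty,-\infty)$, this process has the constant drift

$$\mu=\rho+\lambda\tag{2.2}$$

until it reaches the top side, which takes infinite capacity. Indeed, its chordal drift is $\rho/(\tilde W_t-\tilde V_t)$, where $\tilde V_t$ is the image of the force point. Lemma 2.1 applies with $\varphi_t(z)=\tilde V_t+k_te^z$ for some $k_t>0$.

### 2.3 Hypergeometric SLE in the Strip

Fix $\kappa\in(0,4]$ and $\nu<\kappa-6$, and consider the equation

$$\kappa f''+(\kappa-4)\,c\,f'=4b\,f\qquad\text{on }(0,\infty).\tag{2.3}$$

Put $\xi=e^{-x}$, so that $c=(1+\xi)/(1-\xi)$ and $\partial_x=-\xi\partial_\xi$. Substitution shows that $f(x)=\xi^a\Phi(\xi)$ solves (2.3) exactly when $\Phi$ solves the hypergeometric equation (A.1). In particular,

$$f_\nu(x):=e^{-ax}F(e^{-x})$$

is a solution. It is positive by the appendix.

For a smooth positive function $f$, let $\mathbb Q^f_x$ be the law of the chain in $q_x$ with drift

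$$\Big(\kappa\frac{f'}{f}-\lambda c\Big)(X_t).\tag{2.4}$$

The chain runs until the time $\zeta\le\infty$ at which $X$ leaves $(0,\infty)$. By (2.1), $X$ solves a stochastic differential equation with smooth coefficients, so this law is well defined.

**Lemma 2.3.** *In $q_x$, the law of $\mathrm{hSLE}_\kappa(\nu)$ is $\mathbb Q_x^{f_\nu}$. The law of chordal $\mathrm{SLE}_\kappa$ from $x^R$ to $x^L$ is $\mathbb Q^1_x$.*

*Proof.* Apply Lemma 2.1 to a map $\varphi:\mathbb S\to\mathbb H$ sending $-x$ to $\infty$. Then $\varphi_t(z)$ is an affine function of $c(z-g_t(-x))$. Hence $\varphi_t''/\varphi_t'=-c(X_t)$ at $W_t$. The ratio $\xi$ in (1.2), evaluated at $w=\varphi_t(z)$, equals $e^{-(z-g_t(-x))}$. By the chain rule, the drift is (2.4) with $f=f_\nu$. Zero chordal drift gives $f=1$.

Both descriptions last exactly as long as the curve stays at positive distance from $x^L$ and $[y^Ry^L]$, so their lifetimes correspond. ∎

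## 3 Conformal Markov Characterization

### 3.1 Statements

Write $\mathbb P_x=\mathbb P_{q_x}$. Theorem 1.3 follows from two propositions.

**Proposition 3.1.** *Under the assumptions of Theorem 1.3, there are $\kappa\in(0,4]$, $\nu<\kappa-6$ and a positive solution $f$ of (2.3) with $f(0+)=0$ such that, for every $x$, the law of $\eta^R|_{[0,T^R)}$ under $\mathbb P_x$ is $\mathbb Q^f_x$.*

**Proposition 3.2.** *Let $\kappa\in(0,4]$ and $\nu<\kappa-6$, and let $f$ be a positive solution of (2.3) with $f(0+)=0$.*

- *If $\nu\le-4$, then $\mathbb Q_x^f=\mathbb Q_x^{f_\nu}$.*
- *If $\nu>-4$, then $\mathbb Q^f_x=\mathbb Q_x^{f_\nu}[\,\cdot\mid\zeta=\infty]$. On $\{\zeta<\infty\}$, the $\mathrm{hSLE}_\kappa(\nu)$ reaches $x^L$ without touching $[y^Ry^L]$.*

### 3.2 Proof of Proposition 3.1

We work under $\mathbb P_x$. Let $\varphi:\Omega^L\to\mathbb S$ be the conformal map that fixes $0$ and $+\infty$ and sends $w^L$ to $-\infty$. By Theorem 2.2, given $\eta^L[0,T^L]$, the curve $\varphi(\eta^R)$ is an $\mathrm{SLE}_\kappa(\rho)$. The constants $\kappa\ge0$ and $\rho>-2$ do not depend on $x$. Since the curves are simple, $\kappa\le4$ by [RS05]. Thus

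$$\lambda\ge1,\qquad \mu>1-\kappa/2\ge-1.$$

Define

$$\beta=\beta(\eta^L)=\mu\,\varphi'(0)+\lambda\,\frac{\varphi''(0)}{\varphi'(0)}.$$

From now on $g_t$, $W_t$ and $X_t$ refer to $\eta^R$, and $(\mathcal F_t)$ is its filtration.

**Lemma 3.3.** *The curve $\eta^R$ runs inside $\mathbb S$ until $T^R$, and this takes infinite capacity. Given $\eta^L[0,T^L]$, it has drift $\beta_t:=\beta(g_t(\eta^L)-W_t)$.*

*Proof.* The curve $\varphi(\eta^R)$ runs inside $\mathbb S$ until it reaches the top side, so $\eta^R$ does too. Apply Lemma 2.1 with $\tilde v=\mu$. The map $\varphi_t(\cdot+W_t)-\tilde W_t$ is the map $\varphi$ associated with the curve $g_t(\eta^L)-W_t$. This gives the drift.

The arc that $\varphi_t$ sends to the top side is part of the top side. The maximum principle gives $\operatorname{Im}\varphi_t(z)\le\operatorname{Im}z$, so $\varphi_t'(W_t)\le1$. The capacity of $\eta^R$ is therefore at least that of $\varphi(\eta^R)$, which is infinite. ∎

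Next we use symmetry to express the law of $\beta$ through $X$. Put

$$D_t=\exp\int_0^tc'(X_s)\,ds,\qquad \Lambda=\mu D_\infty+\lambda\int_0^\infty c''(X_s)D_s\,ds.$$

The process $D$ decreases from $1$, and the last integrand is positive.

**Lemma 3.4.** *The pairs $(\varphi'(0),\beta)$ and $(D_\infty,\Lambda)$ have the same law. In particular, almost surely, $\beta\ge\min(\mu,0)\ge-1$, $D_\infty>0$, and $X$ is unbounded.*

*Proof.* Let $\hat g_s,\hat W_s$ be the Loewner maps and driving function of $\eta^L$. By symmetry and Lemma 3.3, they are defined for all $s\ge0$, and $Y_s=\hat g_s(0)-\hat W_s$ has the same law as $X$. Differentiating the Loewner equation at $0$ gives

$$\hat g_s'(0)=\exp\int_0^sc'(Y_r)\,dr,\qquad \frac{\hat g_s''(0)}{\hat g_s'(0)}=\int_0^sc''(Y_r)\,\hat g_r'(0)\,dr.$$

For $z\in\Omega^L$, the number $\operatorname{Im}\hat g_s(z)/\pi$ is the probability that Brownian motion from $z$ reaches the top side before $\mathbb R\cup\eta^L[0,s]$. As $s\to\infty$, it decreases to $\operatorname{Im}\varphi(z)/\pi$. These harmonic functions are bounded and vanish on $\mathbb R$ near $0$. By Schwarz reflection, $\hat g_s'(0)\to\varphi'(0)$ and $\hat g_s''(0)\to\varphi''(0)$. This proves the identity in law.

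Finally, $\varphi'(0)>0$, whereas a bounded path $X$ would give $D_\infty=0$. ∎

We may now define

$$u(x)=\mathbb E_x[\beta]=\mathbb E_x[\Lambda]\in[-1,\infty].$$

**Lemma 3.5.** *Almost surely $\int_0^t|u(X_s)|\,ds<\infty$ for all $t$. In its own filtration, $\eta^R$ has drift $u(X_t)$.*

*Proof.* By Lemma 3.3, $W_t=\sqrt\kappa\hat B_t+\int_0^t\beta_r\,dr$, where $\hat B$ is a Brownian motion for $(\mathcal F_t)$ enlarged by $\eta^L[0,T^L]$. By CMP, the curve $g_r(\eta^L)-W_r$, given $\mathcal F_r$, is distributed as $\eta^L$ under $\mathbb P_{X_r}$. Hence

$$\beta_r\ge-1,\qquad \mathbb E_x[\beta_r\mid\mathcal F_r]=u(X_r).$$

Let $\tau=n\wedge\inf\{t:|W_t|=n\}$. Then $\mathbb E_x\int_0^\tau\beta_r\,dr=\mathbb E_xW_\tau\le n$. With the lower bound, this shows that $\int_0^\tau|\beta_r|\,dr$ is integrable, and therefore so is $\int_0^\tau|u(X_r)|\,dr$. For $s<t$ and $E\in\mathcal F_s$, Fubini's theorem gives

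$$\mathbb E_x\big[\mathbf 1_E(W_{t\wedge\tau}-W_{s\wedge\tau})\big]=\int_s^t\mathbb E_x\big[\mathbf 1_{E\cap\{r<\tau\}}\beta_r\big]dr=\mathbb E_x\Big[\mathbf 1_E\int_{s\wedge\tau}^{t\wedge\tau}u(X_r)\,dr\Big].$$

Thus $W_t-\int_0^tu(X_r)\,dr$ is a continuous $(\mathcal F_t)$-local martingale. Its quadratic variation is $\kappa t$, and Lévy's characterization concludes the proof. ∎

By (2.1), we now have

$$dX_t=\sqrt\kappa\,dB_t+(u+c)(X_t)\,dt.\tag{3.1}$$

On the other hand, CMP applied to $\Lambda$ shows that, for every stopping time $\tau$,

$$\mathbb E_x[\Lambda\mid\mathcal F_\tau]=M_\tau,\qquad M_t:=D_t\,u(X_t)+\lambda\int_0^tc''(X_s)D_s\,ds,\quad M_\infty:=\Lambda.\tag{3.2}$$

Since $c''=-cc'$, if $X\ge\epsilon$ on $[0,\tau)$ then

$$\int_0^\tau c''(X_s)D_s\,ds=\int_0^\tau c(X_s)\,(-dD_s)\le c(\epsilon).\tag{3.3}$$

**Lemma 3.6.** *We have $\kappa>0$. The function $u$ is finite and $C^1$, and*

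$$\frac\kappa2u'+\frac12u^2+cu+\lambda c'=\frac12\mu^2+\mu.\tag{3.4}$$

*Proof.* *First, $u$ is bounded on each half-line $[\epsilon,\infty)$.* By Lemma 3.5, $u(X_s)<\infty$ for almost every $s$. Since $X$ is continuous and $X_0$ is arbitrary, there are arbitrarily small $\epsilon$ with $u(\epsilon)<\infty$. For $x>\epsilon$, take $\tau$ in (3.2) to be the hitting time of $\epsilon$. Then (3.3) gives

$$-1\le u(x)\le|u(\epsilon)|+|\mu|+\lambda c(\epsilon).$$

*Second, $\kappa>0$.* If $\kappa=0$, then $\mu>1$ and $u\ge0$. So (3.1) gives $\int_x^{X_t}dy/(u+c)(y)=t$, which determines $X$. Then $\eta^R[0,T^R]$ is deterministic. By symmetry so is $\eta^L[0,T^L]$, and each full curve is an $\mathrm{SLE}_0(\rho)$ in a deterministic triangle. This case was excluded.

*Third, $u$ satisfies a differential equation.* On a compact interval $I\subset(0,\infty)$, consider

$$\frac\kappa2v''+(u+c)v'+c'v+\lambda c''=0\quad\text{a.e.}\tag{3.5}$$

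This is a linear equation for $v$ with bounded measurable coefficients. Its solutions have Lipschitz derivative, so Itô's formula applies to them, and $X$ spends no time in null sets because $\kappa>0$. The exit time $\tau$ of $X$ from $I$ is finite by Lemma 3.4. By (3.1), (3.3) and optional stopping, every solution satisfies

$$v(x)=\mathbb E_x\Big[D_\tau v(X_\tau)+\lambda\int_0^\tau c''(X_s)D_s\,ds\Big],\qquad x\in I.$$

The same argument shows that a solution of the homogeneous equation that vanishes on $\partial I$ is zero. Hence (3.5) has a solution with $v=u$ on $\partial I$. Comparing with (3.2), we get $v=u$ on $I$.

So $u$ itself solves (3.5). With $v=u$, the left side of (3.5) is the derivative of the left side of (3.4). The latter is therefore constant.

*Finally, we find the constant.* The martingale $M$ is continuous and converges to $\Lambda$. Since $D_\infty>0$, this means $u(X_t)\to\mu$ almost surely. As $X$ is continuous and unbounded, $u(y)\to\mu$ when $y\to\infty$. Since also $c\to1$ and $c'\to0$, the derivative $u'$ has a limit, which must be $0$. The constant is thus $\mu^2/2+\mu$. ∎

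*Proof of Proposition 3.1.* Set

$$\nu=-2-\lambda-\mu=\kappa-8-\rho,$$

so that $\nu<\kappa-6$. Define a positive function $f$ by $\kappa f'/f=p:=u+\lambda c$. By Lemma 3.5, the law of $\eta^R|_{[0,T^R)}$ is $\mathbb Q^f_x$. Using $c'=(1-c^2)/2$, equation (3.4) becomes

$$\frac\kappa2p'+\frac12p^2+\Big(\frac\kappa2-2\Big)c\,p=\frac12(\mu+\lambda)(\mu+2-\lambda)=2\kappa b,$$

which is (2.3). Lastly, $p\ge\lambda c-1$, and $c$ is not integrable at $0$. Hence $f(0+)=0$. ∎

### 3.3 Proof of Proposition 3.2

If $\nu\le-4$, then $f$ and $f_\nu$ both vanish at $0$. They are proportional by Lemma A.1(a), so they give the same drift (2.4).

Suppose $\nu>-4$, and work under $\mathbb Q^{f_\nu}_x$. By Lemma A.1(b), $F\ge1$ and $f_\nu'/f_\nu$ is bounded. By Girsanov's theorem, $\mathbb Q_x^{f_\nu}$ and $\mathbb Q^1_x$ are equivalent up to time $t\wedge\zeta$ for each finite $t$. Under $\mathbb Q^1_x$, the curve is a chordal $\mathrm{SLE}_\kappa$ with $\kappa\le4$, so it reaches $x^L$ without touching $[y^Ry^L]$. The hSLE therefore does the same on $\{\zeta<\infty\}$.

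The drift of $X$ is $(\kappa/2-2)c+\kappa f_\nu'/f_\nu$, which is bounded above. On $\{\zeta<\infty\}$, it follows that $X_t\to0$ as $t\to\zeta$. On $\{\zeta=\infty\}$, it follows that $X$ is unbounded, since otherwise the unit increments of $B$ would be bounded below.

Let $r=f/f_\nu$. Both functions solve (2.3), so $r(X_t)$ is a local martingale by Itô's formula. We have $r(0+)=0$, and $r(\infty)$ exists and is finite by Lemma A.1(b). So $r(X_t)$ is a bounded martingale. By the previous paragraph, its limit is $r(\infty)\mathbf 1_{\{\zeta=\infty\}}$. Hence $r(\infty)>0$ and

$$\mathbb Q^{f_\nu}_x[\zeta=\infty\mid\mathcal F_t]=r(X_t)/r(\infty)\qquad\text{on }\{t<\zeta\}.$$

Conditioning on $\{\zeta=\infty\}$ is thus a Doob transform, which adds $\kappa r'/r$ to the drift. This replaces $f_\nu$ by $f$ in (2.4). ∎

### 3.4 Proof of Theorem 1.3

By conformal invariance, we may take $q=q_x$. Take $\kappa$, $\nu$ and $f$ from Proposition 3.1. The law $\mathbb Q^f_x$ is that of $\eta^R|_{[0,T^R)}$, so it is carried by curves that end on $[y^Ry^L]$. We now apply Lemma 2.3 and Proposition 3.2.

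If $\nu\le-4$, this law is $\mathrm{hSLE}_\kappa(\nu)$ itself. The hSLE then hits $[y^Ry^L]$ almost surely, and the conditioning has no effect.

If $\nu>-4$, it is $\mathrm{hSLE}_\kappa(\nu)$ conditioned on $\{\zeta=\infty\}$. So the hSLE hits $[y^Ry^L]$ on this event, and it avoids the arc on the complement. Up to a null set, $\{\zeta=\infty\}$ is therefore the event of hitting $[y^Ry^L]$. ∎

## A Appendix: Hypergeometric Functions

Both functions in (1.1) solve

$$\xi(1-\xi)\Phi''+\big(\mathsf C-(\mathsf A+\mathsf B+1)\xi\big)\Phi'-\mathsf A\mathsf B\,\Phi=0;\tag{A.1}$$

see [AS64, Chapter 15]. The second one is positive on $(0,1)$ by Euler's integral formula, since $8/\kappa>4/\kappa>0$.

**Lemma A.1.** *Let $\kappa\in(0,4]$.*

*(a) The solutions of (A.1) that tend to $0$ at $\xi=1$ are the multiples of the second function in (1.1).*

*(b) If $-4<\nu<\kappa-6$, then every solution has a finite limit at $\xi=0$. Moreover, $F'$ is nonnegative and bounded on $[0,1)$, so that $F\ge F(0)=1$.*

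*Proof.* The exponents of (A.1) at $1$ are $0$ and $\mathsf C-\mathsf A-\mathsf B=8/\kappa-1>0$. This gives (a).

In case (b), we have $\mathsf A<0$, $\mathsf B\le0$ and $0<\mathsf C<1$. The exponents at $0$ are $0$ and $1-\mathsf C>0$, which gives the first claim. By [AS64, (15.2.1) and (15.3.3)],

$$F'(\xi)=\frac{\mathsf A\mathsf B}{\mathsf C}\,{}_2F_1(\mathsf A+1,\mathsf B+1,\mathsf C+1;\xi)=\frac{\mathsf A\mathsf B}{\mathsf C}(1-\xi)^{8/\kappa-2}\,{}_2F_1\!\left(\tfrac4\kappa,\mathsf C-\mathsf B,\mathsf C+1;\xi\right).$$

The last series has positive coefficients, so $F'\ge0$. If $\kappa=4$, then $F'=0$. If $\kappa<4$, the first series converges absolutely at $\xi=1$, because $\mathsf C-\mathsf A-\mathsf B-1>0$. ∎
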